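\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stp}{\stackrel{P}{\rightarrow}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\vep}{\varepsilon}

\title{Stable limits for dependent sums: reduction to the iid case}
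\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a strongly mixing stationary sequence whose partial sums have an infinite variance stable limit is the sum of an iid sequence and a sequence which does not contribute to the limit. The iid sequence is a stationary function of the given one. No mixing rate, moment, regular variation or anti-clustering assumption is needed, and every index $\alpha\in(0,2)$ is allowed. For an arbitrary ergodic sequence we give necessary and sufficient conditions for such a decomposition, and we determine all possible marginal laws of the iid part. For strongly mixing sequences this strengthens the conclusion of the stable limit theorem of Bartkiewicz, Jakubowski, Mikosch and Wintenberger and provides a converse. The examples include GARCH processes, stochastic recurrence equations and bounded sequences.
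\end{abstract}

\section{Introduction}

Let $(X_t)_{t\in\Z}$ be a strictly stationary real sequence and $S_n=X_1+\cdots+X_n$. We are concerned with the relation
\begin{equation}\label{lim}
a_n^{-1}(S_n-b_n)\std\xi ,
\end{equation}
where $\xi$ is $\alpha$-stable, $0<\alpha<2$, with L\'evy measure $\nu$ given by
\[
\nu(x,\infty)=c_+x^{-\alpha},\qquad \nu(-\infty,-x)=c_-x^{-\alpha},\qquad x>0,\qquad c_++c_->0 .
\]
For an iid sequence with law $G$, the classical theory \cite{GK} says that \eqref{lim} holds for some $(b_n)$ exactly when
\begin{equation}\label{doa}
n\,G(xa_n,\infty)\to c_+x^{-\alpha},\qquad n\,G(-\infty,-xa_n)\to c_-x^{-\alpha},\qquad x>0 .
\end{equation}

For dependent sequences, Davis \cite{D} treated the case where large values do not cluster. Davis and Hsing \cite{DH} dealt with clusters by means of point processes, and Jakubowski \cite{J93,J97} by blocking. Bartkiewicz, Jakubowski, Mikosch and Wintenberger \cite[Theorem 3.1]{BJMW} derived \eqref{lim} from five assumptions, recalled in Section~\ref{sec:cond}, and expressed $c_\pm$ through the tails of the sums $S_d$. Later work describes the limit by the spectral tail process and includes maxima \cite{MW,MMW}, and functional versions are given in \cite{TK,BKS}. Most of these results start from regularly varying marginal tails. As pointed out in \cite[Remarks 3.2 and 3.3]{BJMW}, this is not necessary: \eqref{lim} can hold for bounded sequences, and also for sequences without any moments.

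In a few models more than \eqref{lim} is known, because the model supplies independent variables which account for the limit. The main example is the linear process, whose partial sums Phillips and Solo \cite{PS} split into an iid sum and a negligible remainder. The cycles of a regenerative Markov chain play a similar role \cite{MW}. For general weakly dependent sequences one has the approximation theorems of Berkes and Philipp \cite{BP} and Philipp \cite{Ph}. These construct independent variables block by block on a richer probability space, and the coupling is not stationary.

We prove that a decomposition of the Phillips--Solo type is a general fact. If $(X_t)$ is strongly mixing and \eqref{lim} holds with $a_n\to\infty$, then there are a measurable function $f$ and constants $d_n$ such that
\[
Y_t=f\big((X_{t+s})_{s\in\Z}\big)\ \text{ is iid}\qquad\text{and}\qquad
a_n^{-1}\Big(S_n-\sum_{t=1}^nY_t-d_n\Big)\stp0 .
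\]
Thus each stable limit theorem for a strongly mixing sequence is the classical theorem for an iid sequence which is a function of the data. We also characterize the ergodic sequences with this property, and the laws which $Y_t$ can have. To our knowledge these statements are new. The main tool is Sinai's factor theorem \cite{Si} in the relative form due to Thouvenot \cite{Th}. That theorem produces iid functions of a process but does not relate them to its partial sums. The work consists in establishing such a relation at all scales simultaneously.

Section~\ref{sec:cond} introduces our conditions and compares them with those of \cite{BJMW}. The main result is stated and proved in Section~\ref{sec:main}, where we also verify the mixing condition for strongly mixing sequences. Section~\ref{sec:ex} contains examples.

\section{The conditions and their relation to earlier ones}\label{sec:cond}

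Throughout, $(X_t)$ is the coordinate process on $\Omega=\R^\Z$, the shift $T$ is ergodic, and $\cF_t=\sigma(X_s,\,s\le t)$. The sequence $(a_n)$ is regularly varying with index $1/\alpha$. For a strongly mixing sequence this follows from \eqref{lim} and $a_n\to\infty$; see \cite[Theorem 18.1.1]{IL} and \cite{Ph}. We call a stationary sequence $(R_t)$ \emph{negligible} if $a_n^{-1}(R_1+\cdots+R_n-d_n)\stp0$ for some constants $d_n$. The letter $C$ denotes constants whose value may change.

\subsection{Tail and anti-clustering conditions}

In \cite{BJMW} it is assumed that all finite-dimensional distributions are regularly varying with index $\alpha$ (condition {\bf (RV)}), and that the limits $b_\pm(d)=\lim_n n\,\P(\pm S_d>a_n)$ satisfy $b_\pm(d)-b_\pm(d-1)\to c_\pm$ (condition {\bf (TB)}). There is a centering condition for $\alpha\ge1$, and the anti-clustering condition
\[
\lim_{d\to\infty}\limsup_{n\to\infty}\frac n{m_n}\sum_{j=d+1}^{m_n}
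\E\Big[\Big(\frac{|x(S_j-S_d)|}{a_n}\wedge2\Big)\Big(\frac{|xX_1|}{a_n}\wedge2\Big)\Big]=0,\qquad x\in\R. \tag{\bf AC}
\]
In place of these four assumptions we use the following one.

\medskip\noindent\emph{Condition} {\bf (T)}. For both choices of the sign,
\[
\lim_{x\to\infty}\limsup_{d\to\infty}\big|x^\alpha\,\P\big(\pm(S_d-\med S_d)>xa_d\big)-c_\pm\big|=0 .
\]

Like {\bf (TB)}, it says that $(n/d)\,\P(\pm(S_d-\med S_d)>a_n)$ is close to $c_\pm$ when $d$ and $n/d$ are large, but the two limits are taken in the opposite order. Conditions of this kind are due to Jakubowski \cite{J93}.

\subsection{Mixing conditions}

The remaining assumption {\bf (MX)} of \cite{BJMW} is that
\[
\E e^{ixS_n/a_n}-\big(\E e^{ixS_{m_n}/a_n}\big)^{[n/m_n]}\to0,\qquad x\in\R,
\]
where $m_n\to\infty$, $m_n=o(n)$, is the sequence appearing in {\bf (AC)}. We need a version which refers to all the block sums
\[
B_{ni}=X_{(i-1)n+1}+\cdots+X_{in},\qquad i\in\Z .
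\]

\noindent\emph{Condition} {\bf (BM)}. For each $n$ there is, on a possibly larger space, an iid sequence $(B^*_{ni})_{i\in\Z}$ such that $((B_{ni},B^*_{ni}))_{i\in\Z}$ is stationary, and $a_n^{-1}(B_{n1}-B^*_{n1})\stp0$ as $n\to\infty$.

\medskip
In other words, the normalized block sums are asymptotically iid in Ornstein's $\bar d$-distance \cite{Or}. No relation between the couplings for different $n$ is required. Condition {\bf (BM)} implies {\bf (MX)} if $n/m_n$ grows slowly enough. We shall see that it is necessary for our conclusion, and that it holds under strong mixing at any rate as soon as $a_n^{-1}(S_n-\med S_n)$ is tight.

\subsection{Factors and entropy}

We recall some standard notions; see \cite{Do}. A \emph{factor} is a shift-invariant $\sigma$-field. A sequence of the form $U_t=U_0\circ T^t$ on $\Omega$ is also called a factor, and is identified with the $\sigma$-field it generates. Let $H$ be Shannon entropy, with $H(G)=\infty$ if the law $G$ is not discrete. For a finite-valued stationary sequence $U$ and a factor $\cA$, put
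\[
h(U\mid\cA)=H\big(U_0\mid\sigma(U_t,\,t<0)\vee\cA\big).
\]
This quantity decreases in $\cA$. For countably many finite-valued sequences $V_j$, jointly stationary with $U$,
\begin{equation}\label{sub}
h(U\mid\cA)\le h\Big(U\,\Big|\,\cA\vee\bigvee_jV_j\Big)+\sum_jh(V_j\mid\cA).
\end{equation}
The entropy $h(\cA)$ is the supremum of the unconditional values $h(U)$ over $\cA$-measurable $U$, and $h(X)$ denotes the entropy of the whole system. Entropy is subadditive, it is additive for independent factors, and an iid sequence with law $G$ has entropy $H(G)$. If $A\in\cA$ and $\P(A)>0$, the first return map $T_A$ is ergodic under $\P(\cdot\mid A)$. By Abramov's formula, the trace of $\cA$ on $A$ has entropy $h(\cA)/\P(A)$ under $T_A$.

We use the following result of Thouvenot \cite{Th}. A more general version is the perturbative factor theorem of Seward \cite{Se}.

\begin{theorem}[Relative Sinai theorem]\label{sinai}
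For every probability vector $q$ on a finite set and every $\vep>0$ there is $\delta=\delta(q,\vep)>0$ with the following property. Consider an invertible, aperiodic, ergodic measure-preserving map $T$ of a standard probability space, and a factor $\cA$ of finite entropy such that $h(\cA)+H(q)$ does not exceed the entropy of $T$. Then there is a random variable $\zeta$ such that $(\zeta\circ T^t)$ is iid with law $q$ and independent of $\cA$. If, moreover, $F$ takes values in the same finite set and
\[
\|\P(F\in\cdot)-q\|_1<\delta,\qquad h\big((F\circ T^t)\mid\cA\big)>H(q)-\delta,
\]
then $\zeta$ can be chosen with $\P(\zeta\ne F)<\vep$.
\end{theorem}

\section{Main result}\label{sec:main}

\begin{theorem}\label{main}
Let $(X_t)$ be strictly stationary and ergodic, let $\alpha\in(0,2)$, and let $(a_n)$ be regularly varying with index $1/\alpha$. The following statements are equivalent.
\begin{enumerate}
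\item[\rm(i)] Condition {\bf (BM)} holds, and \eqref{lim} holds for some $(b_n)$.
\item[\rm(ii)] Conditions {\bf (BM)} and {\bf (T)} hold.
\item[\rm(iii)] There is an iid factor $(Y_t)$ of $(X_t)$, with a law satisfying \eqref{doa}, such that $(X_t-Y_t)$ is negligible.
\end{enumerate}
In this case $h(X)>0$, and $Y_0$ can be chosen with a given law $G$ if and only if $G$ satisfies \eqref{doa} and $H(G)\le h(X)$.

If $(X_t)$ is strongly mixing, condition {\bf (BM)} can be deleted from {\rm(i)} and {\rm(ii)}.
\end{theorem}

\begin{corollary}\label{cor}
Let $(X_t)$ be strongly mixing. If it satisfies the assumptions of \cite[Theorem 3.1]{BJMW} with $c_++c_->0$, then {\rm(iii)} holds. Conversely, whenever \eqref{lim} holds, $(X_t)$ is the sum of a negligible sequence and a factor which satisfies {\bf (RV)}, {\bf (MX)}, {\bf (AC)} and {\bf (TB)}, with $a_n$ changed by a constant multiple.
\end{corollary}

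Indeed, an iid sequence with \eqref{doa} satisfies these four conditions when $m_n$ grows slowly. For {\bf (AC)} this follows from $n\,(\E(|Y_0|/a_n\wedge1))^2\to0$.

\begin{remark}
The equivalence of (i) and (ii) is a variant of the results of Jakubowski \cite{J93}. The new parts are (iii) and the description of the possible laws. We do not give new conditions on the finite-dimensional distributions for \eqref{lim}, and the function defining $Y_0$ is not explicit. The assumptions of \cite{BJMW} alone do not imply (iii); see Section~\ref{sec:zero}.
\end{remark}

\begin{remark}
If the sums of $(X_t)$ and $(Y_t)$ converge to $\xi$ with centerings $b_n$ and $b_n'$, one can take $d_n=b_n-b_n'$. The approximation cannot in general be made uniform over the first $n$ partial sums. That would imply $J_1$-convergence, which already fails for finite moving averages \cite{AT}.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}

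Suppose that (iii) holds. Then \eqref{lim} follows from the iid case, and {\bf (BM)} holds with $B^*_{ni}=d_n+Y_{(i-1)n+1}+\cdots+Y_{in}$. Further, under \eqref{lim}, the law $G$ of any iid factor $(Y_t)$ with $(X_t-Y_t)$ negligible satisfies \eqref{doa}, again by the iid case, and it has $H(G)\le h(X)$.

Relation \eqref{lim} implies {\bf (T)}, because $x^\alpha\P(\pm\xi>x)\to c_\pm$ and $\med S_n=b_n+O(a_n)$. Conversely, assume (ii). Then $a_n^{-1}(S_n-\med S_n)$ is tight, and its limit points $\lambda$ satisfy
\[
x^\alpha\lambda(x,\infty)\to c_+,\qquad x^\alpha\lambda(-\infty,-x)\to c_-,\qquad x\to\infty,
\]
uniformly in $\lambda$. Fix a limit point $\lambda$ and $j\ge1$. Split $S_n$ into $j$ blocks of length $[n/j]$ and fewer than $j$ further terms, and use {\bf (BM)}. This shows that $\lambda$ is a translate of the law of $j^{-1/\alpha}(Z_{j1}+\cdots+Z_{jj})$, where the $Z_{ji}$ are iid and their law is again a limit point. By the uniformity,
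\[
j\,\P(\pm Z_{j1}>xj^{1/\alpha})\to c_\pm x^{-\alpha},\qquad
j^{1-2/\alpha}\,\E\big[Z_{j1}^2;\,|Z_{j1}|\le\vep j^{1/\alpha}\big]\le C\vep^{2-\alpha}.
\]
The convergence criterion for triangular arrays \cite{GK}, applied as $j\to\infty$, shows that $\lambda$ is a translate of the law of $\xi$. Since $\lambda$ has median $0$ and $\xi$ has a unique median, there is only one limit point. Hence (i) holds.

The assertion about strongly mixing sequences follows from Lemma~\ref{bm} below, since each of \eqref{lim} and {\bf (T)} implies tightness.

From now on we assume (i) and construct $(Y_t)$. The plan is to divide the jumps of the limiting process into bands according to their size, and to read off a coarse description of each band from $(X_t)$. This description has little entropy and is almost independent of the descriptions of the higher bands. Theorem~\ref{sinai} then turns it into an exactly iid factor which is exactly independent of them. Two lemmas used on the way are proved at the end of this subsection.

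\subsubsection*{Step 1. Coupling at one scale}

Let $(L_t)_{t\in\R}$ be a L\'evy process with $L_1\eqd\xi$. There are constants $\gamma_p\to0$ such that $L_{2^{-p}}\eqd2^{-p/\alpha}\xi+\gamma_p$. Write $a(k)=a_{2^k}$.

\begin{lemma}\label{one}
For every $k\ge1$ there are a number $\mu_k$ and a coupling $\P_k$ of $(X_t)$ and $(L_t)$ with the following properties. The joint law of $(X_t)$ and the increments of $\Lambda_t=2^{k/\alpha}L_{t/2^k}$ is invariant under integer time shifts, and for every $K$,
\begin{equation}\label{close}
\max_{1\le n\le K2^k}\E_k\Big(\Big|\frac{S_n-n\mu_k}{a(k)}-L_{n/2^k}\Big|\wedge1\Big)\to0,\qquad k\to\infty .
\end{equation}
\end{lemma}

We denote the joint shift by $T$ as well. Under each $\P_k$ the jumps of $\Lambda$ form a Poisson process with intensity $dt\,\nu(dy)$. Comparing \eqref{close} with \eqref{lim}, we obtain for fixed $p$
\begin{equation}\label{cent}
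(b_w-w\mu_k)/a(k)\to\gamma_p,\qquad w=2^{k-p},\quad k\to\infty .
\end{equation}

\subsubsection*{Step 2. Reading off the jumps}

Put $I=\{y\in\operatorname{supp}\nu:1<|y|\le2^{1/\alpha}\}$. A jump $y$ of $\Lambda$ belongs to \emph{band} $j$ if $2^{-j/\alpha}y\in I$, and $2^{-j/\alpha}y$ is then its \emph{scaled size}. For $r\ge1$ let
\[
[y]_r=\operatorname{sign}(y)\,\lceil r|y|\rceil/r\quad\text{for }y\in I,\qquad [y]_r=0\quad\text{otherwise}.
\]
This function takes at most $v_r=2^{1+1/\alpha}r+1$ values. For $r\le s\le j$ we define two symbols attached to the interval $(0,2^{j-r}]$.
\begin{itemize}
\item $F^*_{j,r}=[y]_r$, where $y$ is the scaled size of the first jump of band $j$ in this interval. By scaling, its law $q_r$ depends on $r$ only.
\item $F_{j,r,s}$ is the first non-zero term among $[(B_{wu}-b_w)/a(j)]_r$, $u=1,\dots,2^{s-r}$, where $w=2^{j-s}$. It is a function of $(X_t)$.
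\end{itemize}
Each symbol is $0$ if there is no such jump or term. We claim that for all $r\ge1$ and $i\in\Z$,
\begin{equation}\label{read}
\lim_{s\to\infty}\limsup_{j\to\infty}\P_{j-i}\big(F_{j,r,s}\ne F^*_{j,r}\big)=0 .
\end{equation}
Indeed, for fixed $s>i$, relations \eqref{close} and \eqref{cent} give
\[
(B_{wu}-b_w)/a(j)=2^{-i/\alpha}\big(L_{u2^{i-s}}-L_{(u-1)2^{i-s}}-\gamma_{s-i}\big)+o_P(1).
\]
The increments of $L$ have continuous laws, so the term $o_P(1)$ changes the symbol with probability tending to $0$. As $s\to\infty$ we have $\gamma_{s-i}\to0$, and the large increments of $L$ converge to its large jumps. Their scaled sizes a.s.\ avoid the finitely many discontinuities of $[\cdot]_r$. This proves \eqref{read}.

We now fix the parameters. Choose a non-increasing sequence $\delta_r>0$ with $\delta_r\le\delta(q_r,4^{-r})$ and $\delta_r<H(q_r)$. Choose $0<\theta_r\le4^{-r}$ and a non-decreasing sequence of integers $D_r\ge r$ such that
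\begin{equation}\label{par}
H(\theta_r,1-\theta_r)+\theta_r\log v_r\le\frac{\delta_r}{100},\qquad
\sum_{i>D_r}2^{1-i/2}\log v_{r+i}\le\frac{\delta_r}{100}.
\end{equation}
By \eqref{read} there is $s(r)\ge r$ such that, for all large $j$,
\begin{equation}\label{sum}
\sum_{k:\,|k-j|\le D_r}\P_k\big(F_{j,r,s(r)}\ne F^*_{j,r}\big)\le\theta_r/2 .
\end{equation}
Let the integers $r_j$ increase to infinity so slowly that, for all $j\ge j_0$, inequality \eqref{sum} holds with $r=r_j$, and $r_j\le j/2$, $r_{j+2}\le r_j+1$. Put
\[
\ell_j=2^{j-r_j},\qquad F_j=F_{j,r_j,s(r_j)},\qquad F_j^*=F^*_{j,r_j}.
\]
Then $\ell_j\ge2^{j/2}$ and $\ell_k/\ell_{k+i}\le2^{1-i/2}$ for $i\ge0$.

Next we divide time into cells of length $\ell_j$ in a stationary way. The shift is aperiodic, since otherwise $S_n$ would take a bounded number of values, contrary to \eqref{lim}. Let $0<\vep_j\le4^{-j}$ be given. There is an event $A_j\subset\Omega$ such that the sets $T^uA_j$, $0\le u<\ell_j$, are disjoint and
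\begin{equation}\label{tower}
\ell_j\,\P(A_j)\ge1-\vep_j,\qquad h\big((1_{A_j}\circ T^t)\big)\le\vep_j .
\end{equation}
To obtain it, take a Rokhlin tower of very large height divisible by $\ell_j$, with measure at least $1-\vep_j$, and keep every $\ell_j$-th level. The entropy in \eqref{tower} is at most the entropy of the indicator of the base, which is small.

Each translate $T^uA_j$ has the same properties. Averaging over $0\le u<\ell_j$ and using \eqref{sum}, we may therefore assume that
\begin{equation}\label{match}
\P_k(F_j\ne F_j^*\mid A_j)\le\theta_{r_j}\qquad\text{whenever }|k-j|\le D_{r_j}.
\end{equation}
The \emph{cells} of band $j$ are the intervals $(t,t+\ell_j]$ with $T^t\omega\in A_j$. They are disjoint, and a given integer is left uncovered with probability at most $\vep_j$. The symbols of the cells are recorded by the stationary sequences
\[
\widehat F_j(t)=(1_{A_j}F_j)\circ T^t,\qquad \widehat F^*_j(t)=(1_{A_j}F^*_j)\circ T^t .
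\]
Let $\cM_k$ be the factor generated by the events $A_j$, $j\ge k$.

\begin{lemma}\label{ent}
If $\vep_j\to0$ sufficiently fast, then for all $k\ge j_0$,
\[
\|\P(F_k\in\cdot\mid A_k)-q_{r_k}\|_1<\delta_{r_k},\qquad
h\Big(\widehat F_k\,\Big|\,\cM_k\vee\bigvee_{j>k}\widehat F_j\Big)>\P(A_k)\big(H(q_{r_k})-\delta_{r_k}\big).
\]
\end{lemma}

We fix such a sequence $(\vep_j)$. Since $\delta_r<H(q_r)$, the lemma shows in particular that $h(X)>0$.

\subsubsection*{Step 3. Construction of independent bands}

For $t\in\Z$ let $\eta_j^*(t)=[y]_{r_j}$, where $y$ is the scaled size of the first jump of band $j$ in $(t-1,t]$, and let $\eta_j^*(t)=0$ if there is none. These variables are independent for different pairs $(j,t)$. Their law $p_j$ gives mass at most $C2^{-j}$ to non-zero values, so $H(p_j)\le Cj2^{-j}$. The symbol $F_j^*$ is the first non-zero term among $\eta_j^*(1),\dots,\eta_j^*(\ell_j)$.

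Choose $k_0\ge j_0$ so large that $2^{-k_0/4}<\log2$, that $2^{k/4}>\log v_{r_k}+\log\ell_k$ for $k\ge k_0$, and that
\begin{equation}\label{budget}
\sum_{j\ge k_0}\big(\vep_j+\ell_j^{-1}\log v_{r_j}+2^{-j/4}+H(p_j)\big)<h(X)/2 .
\end{equation}
The factor $\cJ=\cM_{k_0}\vee\bigvee_{j\ge k_0}\widehat F_j$ has entropy at most $\sum_{j\ge k_0}(\vep_j+\ell_j^{-1}\log v_{r_j})$. By \eqref{budget}, repeated use of the first part of Theorem~\ref{sinai} gives iid factors $W_j$ and $\eta_j^0$, $j\ge k_0$, which are mutually independent and jointly independent of $\cJ$. Here $W_j$ is two-valued with entropy $2^{-j/4}$, and $\eta^0_j$ has law $p_j$. They serve as a supply of randomness. Define
\[
\cH_k=\cM_k\vee\bigvee_{j\ge k}\big(\widehat F_j\vee W_j\vee\eta_j^0\big),\qquad
\cA_k=\cM_k\vee\cH_{k+1},\qquad
\cG_k=\cA_k\vee\widehat F_k\vee W_k .
\]
All these factors have finite entropy, and $\cH_{k+1}\subset\cA_k\subset\cG_k\subset\cH_k$.

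Fix $k\ge k_0$. Consider the first return map $T_{A_k}$ acting on the trace of $\cG_k$, with the trace of $\cA_k$ as a factor. Since $W_k$ is independent of $\cA_k$, Abramov's formula shows that the entropies of these two traces differ by at least
\[
2^{-k/4}/\P(A_k)\ge2^{k/4}>\log v_{r_k}+\log\ell_k .
\]
The entropy of $F_k$ under $T_{A_k}$, relative to $\cA_k$, equals $h(\widehat F_k\mid\cA_k)/\P(A_k)$. This is immediate from the definition, as $A_k\in\cA_k$ and $\widehat F_k(0)$ vanishes off $A_k$. Moreover, $h(\widehat F_k\mid\cA_k)$ is the entropy estimated in Lemma~\ref{ent}, because the sequences $W_j,\eta_j^0$ are independent of $\cJ$.

Theorem~\ref{sinai} therefore gives a $\cG_k$-measurable variable $\zeta_k$ on $A_k$ whose iterates under $T_{A_k}$ are iid with law $q_{r_k}$ and independent of $\cA_k$, and which satisfies
\begin{equation}\label{zeta}
\P(\zeta_k\ne F_k\mid A_k)<4^{-r_k}.
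\end{equation}
More than $\log\ell_k$ of the entropy is still unused. A second application gives a $\cG_k$-measurable variable $\pi_k\in\{1,\dots,\ell_k\}$ on $A_k$ whose iterates are iid and independent of $\cA_k$ and of all iterates of $\zeta_k$. As its law we prescribe that of the position of the first non-zero term among $\eta_k^*(1),\dots,\eta_k^*(\ell_k)$, given that there is one.

Each cell of band $k$ now carries a pair $(\zeta,\pi)$. We define a sequence $\eta_k$ as follows.
\begin{itemize}
\item On a cell with $\zeta=0$, it vanishes.
\item On a cell with $\zeta\ne0$, it vanishes before position $\pi$, equals $\zeta$ at position $\pi$, and equals $\eta_k^0$ after that position.
\item Outside the cells it equals $\eta_k^0$.
\end{itemize}
The rule commutes with the shift, so $\eta_k$ is an $\cH_k$-measurable factor. Given $\cA_k$, the cells are fixed, and their pairs $(\zeta,\pi)$ are iid and independent of $\eta_k^0$. In an iid vector, the value and the position of the first non-zero term are independent given that such a term exists, and the later terms are again iid. Hence, given $\cA_k$, the sequence $\eta_k$ is iid with law $p_k$.

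In particular, $\eta_k$ is independent of $\cH_{k+1}$, and all $\eta_j$ with $j>k$ are $\cH_{k+1}$-measurable. So the sequences $\eta_k$, $k\ge k_0$, are mutually independent. Put
\begin{equation}\label{Y0}
Y^0_t=a(j)\,\eta_j(t),\quad\text{where $j\ge k_0$ is the largest index with }\eta_j(t)\ne0,
\end{equation}
and $Y_t^0=0$ if there is no such index. By the Borel--Cantelli lemma this is well defined. The sequence $(Y^0_t)$ is an iid factor, and $H(Y_0^0)<h(X)/2$ by \eqref{budget}.

Its law satisfies \eqref{doa}. To see this, note that the restriction of $2^jp_j$ to the non-zero values converges weakly to the restriction of $\nu$ to $I$, because $r_j\to\infty$. Let $2^k\le n<2^{k+1}$ and $x>0$, and let $D$ be large. For large $n$, the bands $j<k-D$ do not contribute to $n\,\P(\pm Y^0_0>xa_n)$, and the bands $j>k+D$ contribute at most $C2^{-D}$. For the remaining bands use $a(j)/a(k)\to2^{(j-k)/\alpha}$ and the homogeneity of $\nu$. Letting $D\to\infty$ gives \eqref{doa}.

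\subsubsection*{Step 4. The remainder is negligible}

Let $2^k\le n<2^{k+1}$ and work under $\P_k$. All sequences built in Step 3 are functions of $(X_t)$, so their joint law with $(X_t)$ is the same as under $\P$. Let $\Sigma_j=\eta_j(1)+\cdots+\eta_j(n)$, and let $\Sigma_j^*$ be the sum of the scaled sizes of the jumps of band $j$ in $(0,n]$. We first show that for fixed $j-k$,
\begin{equation}\label{band}
\Sigma_j-\Sigma_j^*\stp0,\qquad n\to\infty .
\end{equation}
Each of the following three events has probability tending to $1$.
\begin{enumerate}
\item[(a)] The cells of band $j$ cover $1,\dots,n$. This holds since $n\vep_j\to0$.
\item[(b)] On every cell meeting $(0,n]$, the value $\zeta$ equals the symbol $F_j^*$ of that cell. By \eqref{match} and \eqref{zeta}, the expected number of exceptions is at most $(n/\ell_j+1)\cdot2\cdot4^{-r_j}\to0$.
\item[(c)] Neither the set $\{t:\eta_j(t)\ne0\}$ nor the set of jump times of band $j$ has a point within distance $\ell_j$ of $0$ or $n$, or two points in $(0,n]$ within distance $\ell_j$ of each other. The first set is a Bernoulli process and the second a Poisson process, both of intensity $O(2^{-j})$, and $\ell_j2^{-j}\to0$.
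\end{enumerate}
On the intersection of these events, the non-zero terms of $\Sigma_j$ and $\Sigma_j^*$ correspond one to one through their cells, and corresponding terms differ by at most $1/r_j$. Their number is bounded in probability. This proves \eqref{band}.

Now fix $D$. By \eqref{close} and the L\'evy--It\^o decomposition,
\[
\frac{S_n}{a(k)}=\sum_{|j-k|\le D}2^{(j-k)/\alpha}\Sigma_j^*+\text{const}+E_1+o_P(1),
\]
and by \eqref{Y0},
\[
\frac1{a(k)}\sum_{t=1}^nY^0_t=\sum_{|j-k|\le D}\frac{a(j)}{a(k)}\Sigma_j+\text{const}+E_2+o_P(1).
\]
The constants may depend on $n$ and $D$. In the second formula, $o_P(1)$ accounts for times at which two of the displayed bands are non-zero.

Each of $E_1,E_2$ consists of two parts. The part coming from the bands $j>k+D$ vanishes outside an event of probability at most $C2^{-D}$. The centered part coming from the bands $j<k-D$ has variance at most $C2^{-D(2/\alpha-1)}$ for large $n$. For $E_1$ this is a direct computation. For $E_2$ the variance is at most
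\[
C\,n\,a(k)^{-2}\sum_{j<k-D}a(j)^22^{-j},
\]
and the bound follows from the regular variation of $a_n^2/n$, whose index $2/\alpha-1$ is positive.

Subtract the two formulas, use \eqref{band}, and take $D$ large. For each $\vep>0$ and all large $n$, we find that $a_n^{-1}\sum_{t\le n}(X_t-Y^0_t)$ lies within $\vep$ of a constant with probability at least $1-\vep$. Centering at the median shows that $(X_t-Y_t^0)$ is negligible. This proves (iii).

\subsubsection*{Step 5. Prescribing the law}

We need the following extension principle. \emph{Let $(U_t)$ be an iid factor with $H(U_0)<\infty$. Let a joint law of $(U_0,V_0)$ be given, with $V_0$ real and $H(U_0,V_0)\le h(X)$. Then there is a factor $(V_t)$ such that $((U_t,V_t))$ is iid with this law.}

To prove it, enumerate the pairs $(u,x)$, where $u$ is a value of $U_0$ and $x$ is rational, and adjoin the events $\{U_0=u,\,V_0\le x\}$ one at a time. Each step splits at most one atom of the current partition into two parts. Suppose that the current partition has been realized as an iid factor $U'$. Let $A$ be the atom to be split, and let $q$ be the conditional probabilities of its parts. Then $H(U'_0)+\P(A)H(q)\le h(X)$. By Abramov's formula, Theorem~\ref{sinai} applies to $T_A$ and the trace of $U'$. It attaches to the visits to $A$ iid marks with law $q$, independent of $U'$. The refined sequence is again iid. The marks from all the steps determine $(V_t)$, and the principle follows.

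Now let $G$ satisfy \eqref{doa} and $H(G)\le h(X)$. Couple $Y_0^0$ with a variable $Y_0$ of law $G$ by the quantile transform. By \eqref{doa}, the quantiles of order $1-u$ and $u$ of both laws, divided by $a_{[1/u]}$, tend to $c_+^{1/\alpha}$ and $-c_-^{1/\alpha}$ as $u\downarrow0$. Hence $V=Y_0-Y_0^0$ satisfies
\begin{equation}\label{light}
n\,\P(|V|>\vep a_n)\to0,\qquad\vep>0 .
\end{equation}
An iid sequence with \eqref{light} is negligible, by truncation at $a_n$ and Chebyshev's inequality, since $(a_n)$ has index greater than $1/2$.

If $h(X)=\infty$, apply the extension principle to $(Y_0^0,Y_0)$. If $h(X)<\infty$, choose $K$ so large that $Y_0'=Y_01_{\{|Y_0|>K\}}$ has entropy less than $h(X)/2$. Apply the principle first to $(Y_0^0,Y_0')$. Then discard $(Y^0_t)$ and apply it to $(Y_0',Y_0)$, a pair with entropy $H(G)$. Both $(Y^0_t-Y'_t)$ and $(Y'_t-Y_t)$ are iid and satisfy \eqref{light}. In either case $(X_t-Y_t)$ is negligible, and the theorem is proved.\qed

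\begin{proof}[Proof of Lemma~\ref{one}]
Set $b_0=0$. We first show that
\begin{equation}\label{lin}
\max_{i\le w}|b_i-ib_w/w|\le Ca_w .
\end{equation}
By \eqref{lim} and regular variation, the family $(S_i-b_i)/a_w$, $i\le2w$, $w\ge1$, is tight. So there is $K_0$ with $\P(|S_i-b_i|>K_0a_w)<1/3$ for all these indices. By stationarity, $g(i)=b_i-ib_w/w$ satisfies
\[
|g(i+i')-g(i)-g(i')|\le3K_0a_w,\qquad i+i'\le2w,
\]
and $g(w)=0$. Let $M=\max_{i\le w}|g(i)|$ be attained at $i$. Then $|g(2i)|\ge2M-3K_0a_w$. On the other hand $|g(2i)|\le M+3K_0a_w$; when $2i>w$, write $2i=w+(2i-w)$. Thus $M\le6K_0a_w$, which is \eqref{lin}.

Apply the quantile transform to the iid sequence in {\bf (BM)}, with independent randomization at atoms. In view of \eqref{lim}, this gives iid copies $\xi_{wi}$ of $\xi$, jointly stationary with $(B_{wi})_i$, such that
\[
(B_{w1}-b_w)/a_w-\xi_{w1}\stp0,\qquad w\to\infty .
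\]
Fix $p$ and let $w=2^{k-p}$. Given both sequences, draw $(X_t)$ from its conditional law given $(B_{wi})_i$. Independently, draw $L$ from its conditional law given that its increments over the grid $2^{-p}\Z$ are $2^{-p/\alpha}\xi_{wi}+\gamma_p$. The joint law of $(X_t)$ and the increments of $\Lambda$ is then invariant under the time shift by $w$. Average it over the shifts $0,\dots,w-1$. This gives a stationary coupling with the same marginals. Put $\mu_k=(b_w-\gamma_pa(k))/w$.

Given the shift, an interval of length $n\le K2^k$ consists of at most $K2^p$ complete blocks and at most two shorter pieces. On a complete block, the increments of the two processes in \eqref{close} differ by $o_P(1)$ as $k\to\infty$. For a piece of length $i<w$, tightness and \eqref{lin} give, uniformly in $i$,
\[
(S_i-i\mu_k)/a(k)=O_P(a_w/a(k))+O(|\gamma_p|),
\]
and $a_w/a(k)\to2^{-p/\alpha}$. The corresponding increment of $L$ is over a time less than $2^{-p}$. Hence the upper limit of the expression in \eqref{close} is bounded by a number which does not depend on $K$ and tends to $0$ as $p\to\infty$. It remains to let $p=p_k\to\infty$ slowly.
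\end{proof}

\begin{proof}[Proof of Lemma~\ref{ent}]
Work under $\P_k$ and write $q=q_{r_k}$, $\delta=\delta_{r_k}$. With $\eta_j^*$ as defined at the start of Step 3, put
\[
\cN=\bigvee_{j>k}\eta_j^*,\qquad
\cP=\sigma(\eta_k^*(t),\,t\le0)\vee\cM_k\vee\cN,\qquad
Q=(\eta_k^*(1),\dots,\eta_k^*(\ell_k)).
\]
The sequence $\eta_k^*$ is iid and independent of $\cN$. So the chain rule, \eqref{sub} and \eqref{tower} give
\[
H(Q\mid\cP)=\ell_k\,h(\eta_k^*\mid\cM_k\vee\cN)\ge H(Q)-\ell_k\sum_{j\ge k}\vep_j .
\]
The symbol $F_k^*$ is a function of $Q$, and $\P(A_k)\ge1/(2\ell_k)$. Pinsker's inequality yields
\begin{equation}\label{pins}
\E_k\big(\|\P_k(F_k^*\in\cdot\mid\cP)-q\|_1\,\big|\,A_k\big)\le2\ell_k\Big(2\ell_k\sum_{j\ge k}\vep_j\Big)^{1/2}.
\end{equation}
The numbers $\ell_k$ and $r_k$ were fixed before the $\vep_j$. We may therefore choose $(\vep_j)$ so that the right-hand side is below any prescribed positive bound, for every $k$.

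We have $A_k\in\cP$. On $A_k$ all earlier cells end by time $0$, so their symbols are $\cP$-measurable there. By \eqref{pins} and the uniform continuity of $H$ on a finite simplex, we can arrange that
\begin{equation}\label{star}
\|\P_k(F_k^*\in\cdot\mid A_k)-q\|_1\le\delta/2,\qquad
h(\widehat F_k^*\mid\cM_k\vee\cN)\ge\P(A_k)\big(H(q)-\delta/2\big).
\end{equation}
The first assertion of the lemma follows from \eqref{match}, since $\theta_{r_k}\le\delta/100$.

For the second, two applications of \eqref{sub} give
\[
h(\widehat F^*_k\mid\cM_k\vee\cN)\le
h\Big(\widehat F_k\,\Big|\,\cM_k\vee\bigvee_{j>k}\widehat F_j\Big)
+h(\widehat F_k^*\mid\cM_k\vee\widehat F_k)
+\sum_{j>k}h(\widehat F_j\mid\cM_k\vee\cN).
\]
Regard the second term on the right as the error term with index $j=k$, and the terms of the sum as the error terms with $j>k$. For $j>k$, the sequence $\widehat F_j^*$ is measurable with respect to $\cM_k\vee\cN$.

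If $k\le j\le k+D_{r_k}$, then \eqref{match} applies because $D_{r_k}\le D_{r_j}$. By Fano's inequality on $A_j$ and \eqref{par}, the error term is at most $\P(A_j)\delta_{r_j}/100\le\delta/(100\ell_j)$. For larger $j$ it is at most $\ell_j^{-1}\log v_{r_j}$. Now use $\ell_k/\ell_{k+i}\le2^{1-i/2}$, $\sum_{i\ge0}2^{1-i/2}<7$ and \eqref{par}. The total error is at most
\[
\frac{8\delta}{100\,\ell_k}<\P(A_k)\,\frac\delta2 .
\]
Together with \eqref{star} this proves the second assertion under $\P_k$. Both assertions involve only $(X_t)$, so they hold under $\P$.
\end{proof}

\subsection{Verifying condition {\bf (BM)}}

Recall that $(X_t)$ is strongly mixing if
\[
\alpha_l=\sup\big\{|\P(A\cap B)-\P(A)\P(B)|:A\in\cF_0,\ B\in\sigma(X_t,\,t\ge l)\big\}\to0 .
\]
The next proof uses the conditional quantile transform, a standard device in approximation theorems of the type proved in \cite{BP}.

\begin{lemma}\label{bm}
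Suppose that $a_n^{-1}(S_n-\med S_n)$ is tight and that
\begin{equation}\label{cm}
\E\big|\E(e^{ixS_n/a_n}\mid\cF_0)-\E e^{ixS_n/a_n}\big|\to0,\qquad x\in\R .
\end{equation}
Then {\bf (BM)} holds. Relation \eqref{cm} holds if $(X_t)$ is strongly mixing. It also holds if there are variables $S_n^*$, independent of $\cF_0$, with $a_n^{-1}(S_n-S_n^*)\stp0$.
\end{lemma}

\begin{proof}
Let $U_{ni}$ be the probability integral transform of $B_{ni}$ with respect to its conditional law given $\cF_{(i-1)n}$, randomized at atoms by an independent iid sequence. Then $U_{ni}$ is uniform and independent of $\cF_{(i-1)n}$ and of the earlier randomizations. So $(U_{ni})_i$ is iid and jointly stationary with $(B_{ni})_i$. Moreover, $B_{ni}$ is its own conditional quantile of order $U_{ni}$. Let $B^*_{ni}$ be the unconditional quantile of $S_n$ of order $U_{ni}$.

By tightness and \eqref{cm}, every subsequence has a further subsequence along which the law of $a_n^{-1}(S_n-\med S_n)$ converges, and its conditional law given $\cF_0$ converges a.s.\ to the same limit. Weak convergence implies a.e.\ convergence of quantile functions, and $U_{n1}$ is independent of $\cF_0$. Hence $a_n^{-1}(B_{n1}-B^*_{n1})\stp0$.

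Under strong mixing, replace $S_n$ by $S_n-S_l$ with $l$ fixed. This changes the left-hand side of \eqref{cm} by $o(1)$, and the new expression is at most $C\alpha_l$ by the usual covariance inequality. Then let $l\to\infty$. The last assertion follows on replacing $S_n$ by $S_n^*$.
\end{proof}

\section{Examples}\label{sec:ex}

We shall use that $h(X)=\infty$ if the conditional law of $X_1$ given $\cF_0$ is a.s.\ continuous. Indeed, if $U_t$ is a finite discretization of $X_t$, then $h(U)\ge H(U_1\mid\cF_0)$, and this tends to infinity as the discretization is refined.

\subsection{The GARCH(1,1) process}

Let $X_t=\sigma_tZ_t$ with $\sigma_t^2=\alpha_0+(\alpha_1Z_{t-1}^2+\beta_1)\sigma_{t-1}^2$, where $\alpha_0,\alpha_1>0$ and $\beta_1\ge0$. The noise $(Z_t)$ is iid and symmetric, with unit variance and a positive density. Assume that $\E(\alpha_1Z_0^2+\beta_1)^{\alpha/2}=1$ for some $\alpha\in(0,2)$. The stationary solution is strongly mixing, and $n^{-1/\alpha}S_n$ converges to a non-degenerate symmetric $\alpha$-stable variable $\xi$; see \cite[Section 4.4]{BJMW} and \cite{MW}. Its entropy is infinite, so in Theorem~\ref{main} we may take for $G$ the law of $\xi$.

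\begin{proposition}
Under these assumptions there is an iid sequence $Y_t=f((X_{t+s})_{s\in\Z})$ of copies of $\xi$ such that $n^{-1/\alpha}\sum_{t=1}^n(X_t-Y_t)\stp0$.
\end{proposition}

\subsection{Stochastic recurrence equations}

Let $(X_t)$ be the stationary solution of $X_t=M_tX_{t-1}+Q_t$, where the pairs $(M_t,Q_t)$ are iid with $\E\log|M_1|<0$ and $\E\log^+|Q_1|<\infty$. Without irreducibility this sequence need not be strongly mixing. Restart the recursion from an independent copy $X_0^*$ of $X_0$, with the same coefficients. The resulting sums $S_n^*$ are independent of $\cF_0$, and
\[
\sup_n|S_n-S_n^*|\le|X_0-X_0^*|\sum_{t\ge1}|M_1\cdots M_t|<\infty\quad\text{a.s.}
\]
Lemma~\ref{bm} and Theorem~\ref{main} give the following.

\begin{proposition}
For such a sequence, each of \eqref{lim} and {\bf (T)} is equivalent to statement {\rm(iii)} of Theorem~\ref{main}.
\end{proposition}

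Conditions for \eqref{lim} in this model, including the case $\alpha=1$, can be found in \cite{BDG}.

\subsection{Bounded sequences}

Let $X_t$ indicate a renewal at time $t$ in a stationary aperiodic renewal process on $\Z$, whose waiting times have a regularly varying tail with index $\alpha\in(1,2)$. The sequence is strongly mixing and satisfies \eqref{lim} by Feller \cite{Fe}, although {\bf (RV)} fails. Theorem~\ref{main} provides a heavy-tailed iid factor which accounts for its fluctuations. Here $h(X)\le\log2$, so this factor cannot itself be stable. Its possible laws are the discrete laws with \eqref{doa} and entropy at most $h(X)$.

\subsection{A sequence without iid factors}\label{sec:zero}

Kosloff and Voln\'y \cite{KV} showed that stable limits occur in systems of entropy zero, where (iii) is impossible. We give an example of this kind which also satisfies all the assumptions of \cite[Theorem 3.1]{BJMW}. Thus {\bf (BM)} cannot be replaced by {\bf (MX)}, even in the presence of the other four conditions.

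Let $\alpha<1$, $a_n=n^{1/\alpha}$, $c_+=1$ and $c_-=0$. Take the laws $p_j$, $j\ge1$, of Step 3 with $r_j=j$. Let $(Y_t^0)$ be built by \eqref{Y0} from independent iid sequences $\eta_j$ with these laws.

For each $j$, repeat a long typical word of $\eta_j$ periodically and give it a uniform random phase. We obtain a stationary sequence $\widetilde\eta_j$ whose law on $4^j$ consecutive sites is within $8^{-j}$ of that of $\eta_j$ in total variation. Take distinct primes as periods and independent phases. Let $(X_t)$ be built by \eqref{Y0} from the $\widetilde\eta_j$. It is a function of an ergodic group rotation, so it is ergodic and $h(X)=0$.

On $\{1,\dots,n\}$ we can couple so that $\widetilde\eta_j=\eta_j$ for all $j$ with $4^j\ge n$, outside an event of probability $O(n^{-3/2})$. In either sequence, the other bands give values of size $O(n^{1/(2\alpha)})$. Their total over $n$ steps has expectation $O(n^{1/2+1/(2\alpha)})=o(a_n)$.

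It follows that $a_n^{-1}S_n\std\xi$, with $\xi$ strictly stable. It also follows that {\bf (RV)} holds with the same limit measures as for $(Y^0_t)$. Hence $b_+(d)=d$ and $b_-(d)=0$, which gives {\bf (TB)}. Finally, for fixed $d\ge2$,
\[
n\,\E\big[(X_d/a_n\wedge1)(X_1/a_n\wedge1)\big]\to0,\qquad
\frac nd\big(\E e^{ixS_d/a_n}-1\big)\to\log\E e^{ix\xi},
\]
the latter locally uniformly in $x$. Therefore {\bf (AC)} and {\bf (MX)} both hold when $m_n\to\infty$ sufficiently slowly.

\end{document}
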